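\documentclass[prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Collapse and revival of the cyclotron motion of interacting bosons in a flux plaquette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how weak interactions damp the cyclotron motion of $N$ bosons in a lattice plaquette
with magnetic flux, to all orders in the product of the interaction strength $U$ and the time.
Sublattice symmetry forces a resonant pair exchange that is absent from the existing perturbative
theory. At a magic flux the resonant Hamiltonian has a hidden $SO(4)$ structure, and the collapsed
orbit revives completely for every $N$. For $N=6$ and all $N\ge 8$ we prove that a complete revival
occurs if and only if the flux is magic or the two tunneling amplitudes are equal. For large $N$ we
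derive the damping law, a sum of Gaussian sidebands with explicit rates. For almost all parameters
the orbit collapses at times of order $1/(U\sqrt N)$, a factor $\sqrt N$ later than the perturbative
estimate.
\end{abstract}

\maketitle

\section{Introduction}

Cyclotron motion is the most direct dynamical sign of a magnetic field. Laser-assisted tunneling
subjects neutral atoms to artificial fields~\cite{Aidelsburger,Miyake}, and their orbits have been
observed in isolated plaquettes of four sites~\cite{Aidelsburger}. Such a plaquette has no bath, so it
shows what interactions alone do to a quantum orbit.

Li and Das Sarma~\cite{LiDasSarma} found that on-site repulsion damps this motion. They simulated
eight bosons, derived the loss from the initial orbital to order $U^2t^2$, and continued it to longer
times with an empirical fit. Their formula for the damping time scales as $1/(UN)$ at large $N$. They
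saw no revival and suggested that any revival would come too late to be of practical interest.

Collapse and revival are well understood for one or two bosonic
modes~\cite{Kitagawa,Wright,Milburn,Veksler}. There the time $1/(U\sqrt N)$ is known to arise from the
spread of a conserved quantum number. Semiclassical methods treat further degrees of
freedom~\cite{Lablee,Lerma,Tomsovic}. For four sites, exact solutions are known with tuned intersite
interactions~\cite{Tonel,Grun}, and for the lowest doublet of the isotropic plaquette at flux
$\pi$~\cite{DiLiberto}. These solutions do not cover the cyclotron experiment, where the interaction is
on-site and all four eigenmodes are populated.

In this article, we treat that problem at weak coupling for every flux between $0$ and $\pi$ and every
ratio of tunneling amplitudes. We identify the Hamiltonian that governs times of order $1/U$ and bound
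its error. We then find a magic flux at which the damping is undone at $t=8\pi/U$, or at $4\pi/U$ for
even $N$, and we classify the complete revivals. Finally, we derive the damping law for many bosons.
All results are analytical.

\section{System and model Hamiltonian}

Sites $1,2,3,4$ lie at $(0,0)$, $(0,-1)$, $(1,-1)$, $(1,0)$. With $\hbar=1$, the Hamiltonian is
$H=H_0+UV$, where
\begin{equation}
H_0=-Ke^{i\Phi/2}(b_2^\dag b_1+b_4^\dag b_3)-J(b_3^\dag b_2+b_1^\dag b_4)+{\rm h.c.},
\qquad V=\tfrac12\sum_j b_j^\dag b_j^\dag b_jb_j .
\end{equation}
This is the model of Ref.~\cite{LiDasSarma}, with the bond $b_1^\dag b_4$ that closes the plaquette
(misprinted there as $b_4^\dag b_3$). We take $J,K,U>0$, $0<\Phi<\pi$ and $N\ge2$. The initial state is
$|\Psi\rangle=(\psi^\dag)^N|0\rangle/\sqrt{N!}$ with $\psi^\dag=(b_3^\dag+b_4^\dag)/\sqrt2$.

For $s=\pm$ write $Ke^{i\Phi/2}+sJ=E_se^{i\theta_s}$ with $0<\theta_s<\pi$. Then $E_+>E_->0$ and
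$\sin\theta_+<\sin\theta_-$. The eigenmodes $\alpha=(s,\sigma)$, $\sigma=\pm$, have energies
$-\sigma E_s$ and wave functions
\begin{equation}
\lambda^{s\sigma}=\frac{\eta_\sigma}{2}
\big(se^{-i\theta_s/2},\,s\sigma e^{i\theta_s/2},\,e^{-i\theta_s/2},\,\sigma e^{i\theta_s/2}\big),
\qquad \eta_+=1,\quad\eta_-=i .
\label{eq:modes}
\end{equation}
The label $s$ is the parity under the half turn $R$ of the plaquette. We denote the mode operators by
$a_\alpha$, and put $n_\alpha=a_\alpha^\dag a_\alpha$ and $m_s=n_{s+}-n_{s-}$. Thus
$H_0=-E_+m_+-E_-m_-$. The initial orbital has the positive amplitudes
\begin{equation}
\varphi_{s+}=\cos(\theta_s/2)/\sqrt2,\qquad \varphi_{s-}=\sin(\theta_s/2)/\sqrt2 .
\end{equation}

The mean position depends on the four coherences
$\rho_{\sigma\sigma'}=\langle a_{+\sigma}^\dag a_{-\sigma'}\rangle/N$. With $\delta=\theta_+-\theta_-$,
Eq.~\eqref{eq:modes} gives
\begin{align}
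x-\tfrac12&=\re\big[\cos\tfrac\delta2\,(\rho_{++}+\rho_{--})-\sin\tfrac\delta2\,(\rho_{+-}-\rho_{-+})\big],
\nonumber\\
y+\tfrac12&=\im\big[\sin\tfrac\delta2\,(\rho_{++}+\rho_{--})+\cos\tfrac\delta2\,(\rho_{+-}-\rho_{-+})\big].
\label{eq:xy}
\end{align}
Without interactions these coherences rotate at the cyclotron frequencies $E_+\pm E_-$. We measure the
size of the orbit by the contrast
\begin{equation}
\mathcal C=4\sum_{\sigma\sigma'}|\rho_{\sigma\sigma'}|^2 .
\end{equation}
Indeed, the squared radius averaged over the two cyclotron phases is
$\mathcal C/8+\cos\delta\,\re(\rho_{++}\rho_{--}+\rho_{+-}\rho_{-+})$, which lies between
$(1\pm|\cos\delta|)\,\mathcal C/8$. Initially $\mathcal C=1$. By the Cauchy--Schwarz inequality
$\mathcal C\le1$, and equality requires all the vectors $a_\alpha|\Psi(t)\rangle$ to be parallel. Full
contrast therefore implies a pure condensate.

\section{Weakly interacting bosons}

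\subsection{Resonant dynamics}

The plaquette is bipartite, so its levels come in pairs $\pm E_s$. Two bosons in the levels $\pm E_+$
can scatter into the levels $\pm E_-$ at no cost in energy, whatever the flux. The part of $V$ that
commutes with $H_0$ is $N(N-1)/4+W$, where
\begin{gather}
W=-\frac18\sum_\alpha n_\alpha(n_\alpha-1)
+\frac c2\big(a_{++}^\dag a_{+-}^\dag a_{-+}a_{--}+{\rm h.c.}\big),
\label{eq:W}\\
c=\cos\delta=\frac{K^2-J^2}{\sqrt{(K^2-J^2)^2+4J^2K^2\sin^2(\Phi/2)}} .
\label{eq:c}
\end{gather}
This is a bosonic pairing Hamiltonian of the kind studied in Refs.~\cite{Richardson,Dukelsky}. It
conserves $m_+$ and $m_-$. With $\Delta=2\min(E_-,E_+-E_-)$, we show in Appendix~\ref{app:res} that
\begin{equation}
\big\|e^{-iHt}-e^{-iUN(N-1)t/4}\,e^{-iH_0t}e^{-iUWt}\big\|\le\frac{2UN^2}{\Delta}(1+UNt).
\label{eq:bound}
\end{equation}
Hence $W$ becomes exact as $U\to0$ at fixed $N$ and fixed $\tau=Ut$.

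The secular coefficients of Ref.~\cite{LiDasSarma} retain only collisions that leave the mode
occupations unchanged, so they omit the second term of Eq.~\eqref{eq:W}. That term is not small. The
parameters used there, $K=J/2$ and $\Phi=0.735\,\pi/2$, give $c\approx-0.81$. With it included, the
fraction of bosons in the freely evolving initial orbital becomes, as $U\to0$,
\begin{gather}
P_\psi=1-(N-1)\big[(N-3)\gamma_1+\gamma_2\big]\tau^2+O(\tau^4),
\label{eq:P}\\
\gamma_1=\frac{2\Sigma+16c\Pi+8c^2\Sigma-Y^2}{1024},\qquad
\gamma_2=\frac{16+32c\Pi+32c^2\Sigma-Y^2}{1024}.\nonumber
\end{gather}
Here $\Sigma=\sin^2\theta_++\sin^2\theta_-$, $\Pi=\sin\theta_+\sin\theta_-$ and $Y=\Sigma+4c\Pi$.

\subsection{Revivals and the magic flux}

We say that the motion \emph{revives completely} at $\tau>0$ if $\mathcal C(\tau/U)\to1$ as $U\to0$.

For $K=J$ we have $c=0$, and $W$ is diagonal. Then
$e^{i\tau W}a_\alpha^\dag a_\beta e^{-i\tau W}=a_\alpha^\dag e^{-i\tau(n_\alpha-n_\beta)/4}a_\beta$.
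In the frame rotating with $H_0$, the multinomial statistics of $|\Psi\rangle$ give, for $\alpha\ne\beta$,
\begin{equation}
\frac{\langle a_\alpha^\dag a_\beta\rangle}{N}=\varphi_\alpha\varphi_\beta
\big[1+\varphi_\alpha^2(e^{-i\tau/4}-1)+\varphi_\beta^2(e^{i\tau/4}-1)\big]^{N-1}.
\label{eq:iso}
\end{equation}
The orbit revives completely at $\tau=8\pi$, by the same mechanism as in a double well.

A second revival relies on the pair exchange. It occurs at $|c|=1/2$, that is, at the \emph{magic flux}
\begin{equation}
\sin\frac\Phi2=\frac{\sqrt3\,|J^2-K^2|}{2JK}.
\label{eq:magic}
\end{equation}
Such a flux exists whenever $1/\sqrt3<K/J<\sqrt3$ and $K\neq J$. Put $\epsilon=2c=\pm1$ and arrange the
modes in a matrix,
\begin{equation}
\begin{pmatrix}a_{++}&a_{-+}\\ \epsilon a_{--}&a_{+-}\end{pmatrix},
\qquad D=a_{++}a_{+-}-\epsilon\,a_{-+}a_{--}.
\label{eq:matrix}
\end{equation}
The row and column indices are two spins $1/2$ carried by each boson. Their totals $\mathbf A$ and
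$\mathbf B$ generate $SO(4)$, with $A_z=(m_++m_-)/2$ and $B_z=(m_+-m_-)/2$.

Two bosons that form a singlet of one spin also form a singlet of the other, and this state is
$D^\dag|0\rangle/\sqrt2$. So $D^\dag D$ is twice the sum of the singlet projectors over all pairs, and
$\mathbf A^2=\frac N2(\frac N2+1)-D^\dag D$. Using $n_{s+}^2+n_{s-}^2=m_s^2+2n_{s+}n_{s-}$ in
Eq.~\eqref{eq:W}, we find
\begin{equation}
W=\frac N8-\frac14\big(A_z^2+B_z^2+D^\dag D\big)
=\frac14\big(\mathbf A^2-A_z^2-B_z^2\big)-\frac{N^2}{16}.
\label{eq:so4}
\end{equation}
The eigenvalues of $\mathbf A^2$ are $j(j+1)$. The numbers $j,A_z,B_z$ are all integers for even $N$ and
all half-integers for odd $N$. All level differences of $4W$ are therefore integers. For even $N$ we also
have $j(j+1)-A_z^2-B_z^2\equiv m_-\pmod 2$, while $R=(-1)^{m_-}$. Up to overall phases,
\begin{equation}
e^{-8\pi iW}=1\quad(\text{all }N),\qquad e^{-4\pi iW}=R\quad(\text{even }N).
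\label{eq:revival}
\end{equation}
These are operator identities, so they hold for every initial state. At $t=8\pi/U$ the bosons are back on
the undamped orbit. For even $N$ they reach it, turned by $180^\circ$, in half that time.

These two families are exhaustive:

\smallskip
\emph{For $N=6$ and for every $N\ge8$, the cyclotron motion revives completely at some $\tau>0$ if and
only if $K=J$ or the flux satisfies Eq.~\eqref{eq:magic}.}
\smallskip

The necessity is proved in Appendix~\ref{app:rev}. A revival forces a symmetric quadratic polynomial to
take square values at $N+1$ consecutive integers, and a theorem of Gonz\'alez-Jim\'enez and
Xarles~\cite{GJX} then leaves only $c=0,\pm1/2$. Some restriction on $N$ is needed. For $N=2$ the
eigenvalues of $W$ are $0,-1/4,\pm c/2$, so every rational $c$ gives a revival.

\section{Many bosons and the damping law}

We now describe the collapse for arbitrary $K\ne J$. The classical counterpart of $W/N^2$ on the sphere
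$|z|=1$ is
\begin{equation}
h=-\frac18\sum_\alpha p_\alpha^2+c\re Z,\qquad p_\alpha=|z_\alpha|^2,\qquad
Z=\bar z_{++}\bar z_{+-}z_{-+}z_{--}.
\end{equation}
It generates the flow $i\dot z_\alpha=\partial h/\partial\bar z_\alpha$ in the time $r=UNt$. The flow
conserves $\mathbf I=(h,\mu_+,\mu_-)$, where $\mu_s=p_{s+}-p_{s-}$. The populations are
$p_{s\sigma}=(1+sd)/4+\sigma\mu_s/2$, with a single moving variable $d$. Since $\dot d=4c\im Z$,
\begin{equation}
\dot d^{\,2}=Q(d)\equiv16\Big[c^2\prod_\alpha p_\alpha-G^2\Big],\qquad
G=h+\frac18\sum_\alpha p_\alpha^2,\qquad
\frac{{\rm d}\arg z_\alpha}{{\rm d}r}=\frac{p_\alpha}4-\frac{G}{2p_\alpha}.
\label{eq:Q}
\end{equation}
The polynomial $Q$ has degree at most four. Starting from $z=\varphi$, the variable $d$ oscillates between
two simple roots, $0$ and $d_1<1$ (Appendix~\ref{app:damp}). Let $\Omega$ be its angular frequency and
$\nu_\alpha$ the mean velocity of $\arg z_\alpha$, defined modulo $\Omega$. By Eq.~\eqref{eq:Q}, both are
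functions of $\mathbf I$ given by complete elliptic integrals. For $\alpha=(+,\sigma)$ and
$\beta=(-,\sigma')$ the trajectory has the Fourier series
\begin{equation}
\bar z_\alpha z_\beta=\sum_{k\in\mathbb Z}f_ke^{i\omega_kr},\qquad
\omega_k=\nu_\beta-\nu_\alpha+k\Omega .
\end{equation}
To each sideband we assign the rate $v_k=\nabla\omega_k\cdot M\nabla\omega_k$. The gradient is taken with
respect to $\mathbf I$ at the initial point, where $\mu_s=\frac12\cos\theta_s$, and $M$ is the symmetric
matrix
\begin{equation}
M_{hh}=\gamma_1,\qquad M_{hs}=-\frac{Y\mu_s}{32},\qquad M_{ss'}=\frac{\delta_{ss'}}2-\mu_s\mu_{s'} .
\label{eq:M}
\end{equation}

\smallskip
\emph{Fix $K\ne J$ and $\Phi$, and let $N\to\infty$. Suppose either that (i) $UN^{5/2}\to0$, or that (ii)
$E_+/E_-$ is irrational and $UN^{1+\varepsilon}$ is bounded for some $\varepsilon>0$. Then, under the full
Hamiltonian $H$,}
\begin{equation}
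\rho_{\sigma\sigma'}(t)=e^{-i(\sigma E_+-\sigma'E_-)t}\sum_k f_k\,
\exp\Big(i\tilde\omega_kUNt-\tfrac12v_kNU^2t^2\Big)+o(1),
\label{eq:law}
\end{equation}
\emph{uniformly on bounded intervals of $U\sqrt N\,t$. Here $\tilde\omega_k$ is $\omega_k$ with
$\nu_\alpha,\nu_\beta,\Omega$ shifted by $O(UN)$. Moreover $\min_kv_k>0$ outside a set of parameters
$(K/J,\Phi)$ of measure zero, and that set does not meet the curve~\eqref{eq:magic}.}
\smallskip

The proof is in Appendix~\ref{app:damp}. Equations~\eqref{eq:xy} and~\eqref{eq:law} describe the whole
collapse with no fitted parameter. For $K=J$ in regime (i), Eqs.~\eqref{eq:bound} and~\eqref{eq:iso} give
a single Gaussian with $16v=\varphi_\alpha^2+\varphi_\beta^2-(\varphi_\alpha^2-\varphi_\beta^2)^2$.

The law fixes the damping time from both sides. If $U\sqrt N\,t\to0$, the Gaussian factors tend to one.
The four $|\rho_{\sigma\sigma'}|$ then take their values at one point of the classical trajectory, so
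\begin{equation}
\mathcal C=1-d^2+o(1)\ge1-d_1^2+o(1).
\end{equation}
The orbit keeps a finite size at all such times. On the other hand,
$\mathcal C\le{\rm const}\cdot e^{-v_{\min}NU^2t^2}+o(1)$, where $v_{\min}$ is the smallest rate of the
four coherences. Whenever $v_{\min}>0$, the collapse thus takes a time
\begin{equation}
t_{\rm damp}\sim\frac1{U\sqrt N}.
\end{equation}
By comparison, Eq.~\eqref{eq:P} has the time scale $1/(UN)$. On that scale the condensate moves away from
the noninteracting orbital but keeps circulating. For many bosons, the decay of $P_\psi$ does not measure
the damping.

\section{Discussion and Conclusion}

At weak coupling, cyclotron damping in a plaquette is a quantum collapse, and the single number $c$ decides
whether it is completely reversed. For the eight bosons and the parameters of Ref.~\cite{LiDasSarma}, our
classification excludes a complete revival, in agreement with the simulations reported there. At the same
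flux, raising $K$ from $0.5J$ to about $0.733J$ reaches the magic curve. The orbit then returns at
$4\pi/U$, which is $100$~ms for $U=2\pi\times20$~Hz. The time $8\pi/U$ does not depend on $N$, so that
revival also survives averaging over plaquettes with different fillings. The algebra behind
Eq.~\eqref{eq:so4} resembles that of spinor condensates~\cite{Law}, and exact periodicity is also known for
special states of harmonically trapped bosons~\cite{DeClerck}. Here a magnetic flux produces it for spinless
atoms.

The results have definite limits. The bound~\eqref{eq:bound} is not small at the coupling just quoted, so
the height of the revival there is not determined by our analysis. The classification concerns complete
revivals. It does not exclude partial or approximate ones, and it leaves $N=3,4,5,7$ open. We have not shown
that the exceptional set for $v_{\min}>0$ is empty, and we have not treated strong interactions.

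\appendix

\section{Details of the resonant dynamics}
\label{app:res}

Since $V$ commutes with $R$, it connects only pairs of modes with the same product $ss'$. For $ss'=1$ the
pair energies are $\pm2E_+$, $\pm2E_-$ and $0$ (twice). For $ss'=-1$ they are $\pm E_+\pm E_-$. Within each
class the only coincidence is the double zero, and all other differences are at least $\Delta$. From
Eq.~\eqref{eq:modes},
\[
\sum_j|\lambda_j^\alpha|^2|\lambda_j^\beta|^2=\frac14,\qquad
\sum_j\bar\lambda_j^{++}\bar\lambda_j^{+-}\lambda_j^{-+}\lambda_j^{--}=\frac{\cos\delta}4 .
\]
The resonant part $\bar V$ therefore has the diagonal term
$\frac18[\sum_\alpha n_\alpha(n_\alpha-1)+2\sum_{\alpha\ne\beta}n_\alpha n_\beta]$, and the pair exchange
has the coefficient $\frac12\cdot4\cdot\frac c4$. This gives Eq.~\eqref{eq:W}.

In first quantization $V=\sum_{i<j}\mathsf v_{ij}$, where $\mathsf v$ is a projector of rank four. Its time
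average obeys $0\le\bar{\mathsf v}\le1$. Define $\mathsf s$ by dividing each nonresonant matrix element of
$\mathsf v$ by its energy difference and dropping the resonant ones. The Hilbert--Schmidt norm gives
$\|\mathsf s\|\le2/\Delta$. The sum $S=\sum_{i<j}\mathsf s_{ij}$ is anti-Hermitian, with
$[H_0,S]=V-\bar V$ and $\|S\|\le N^2/\Delta$.

Let $V_w=wV+(1-w)\bar V$. Differentiating $e^{wUS}(H_0+UV_w)e^{-wUS}$ with respect to $w$ yields
\[
e^{US}He^{-US}=H_0+U\bar V+U^2\int_0^1e^{wUS}[S,V_w]e^{-wUS}\,{\rm d}w .
\]
Only pairs that share a particle contribute to the commutator, and there are $\binom N2(2N-3)\le N^3$ such
terms. Each has norm at most $\|\mathsf s\|$, because $\|\mathsf v_w-\frac12\|\le\frac12$. The remainder is
thus at most $2U^2N^3/\Delta$. Duhamel's formula and $\|e^{\pm US}-1\|\le UN^2/\Delta$ prove
Eq.~\eqref{eq:bound}.

For Eq.~\eqref{eq:P}, write $W=\sum_{i<j}\mathsf w_{ij}$. Let $\mathbf g=\partial h/\partial\bar z$ at
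$\varphi$, and let $e=\langle\varphi,\mathbf g\rangle$. We have $\varphi_{s+}\varphi_{s-}=\frac14\sin\theta_s$,
$\sum\varphi_\alpha^4=(4-\Sigma)/8$ and $\sum\varphi_\alpha^6=(8-3\Sigma)/32$. Hence
\[
e=\frac{Y-4}{32},\qquad
\|\mathbf g\|^2=\frac{16-6\Sigma-16c\Pi+8c^2\Sigma}{1024},\qquad
\|\mathsf w\varphi^{\otimes2}\|^2=\frac{4-\Sigma+4c^2\Sigma}{128},
\]
so that $\gamma_1=\|\mathbf g\|^2-e^2$ and $\gamma_2=\|\mathsf w\varphi^{\otimes2}\|^2-e^2$. The components
of $W|\Psi\rangle$ with one and with two bosons outside $\varphi$ have squared norms $N(N-1)^2\gamma_1$ and
$\binom N2(\gamma_2-2\gamma_1)$. Weighting them by $1/N$ and $2/N$ gives Eq.~\eqref{eq:P}. Odd powers of
$\tau$ vanish because $W$ and $\Psi$ are real.

\section{Details of the classification of revivals}
\label{app:rev}

Sufficiency follows from Eqs.~\eqref{eq:iso} and~\eqref{eq:revival}. Conversely, suppose that $c\ne0$ and
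that the motion revives completely at $\tau>0$. The contrast is invariant under $e^{-iH_0t}$. By
Eq.~\eqref{eq:bound}, the state $e^{-i\tau W}\varphi^{\otimes N}$ then has $\mathcal C=1$, so it equals
$\phi^{\otimes N}$ for some orbital $\phi$. Put $\zeta_\alpha=\phi_\alpha/\varphi_\alpha$.

\emph{The possible times.} Take $\alpha=(+,\sigma)$ and $\beta=(-,\sigma')$. The Fock state with $n$ bosons
in $\alpha$ and $N-n$ in $\beta$ is annihilated by the pair exchange. Its eigenvalue is
$n(N-n)/4-N(N-1)/8$. Comparing the amplitudes for $n+1$ and $n$ gives
\[
\zeta_\alpha/\zeta_\beta=e^{-i\tau(N-2n-1)/4},\qquad n=0,\dots,N-1 .
\]
It follows that $\tau=4\pi l$ for a positive integer $l$, and that $\zeta_\alpha/\zeta_\beta=(-1)^{l(N-1)}$
for all four choices of $\sigma,\sigma'$. The revived state is thus $\Psi$ or $R\Psi$, up to a phase. The
operator $R$ is a scalar at fixed $(m_+,m_-)$. So the projection of $\Psi$ on each such block is an
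eigenvector of $e^{-i\tau W}$.

\emph{The two-dimensional blocks.} For $1\le u\le N-1$ and $u'=N-u$, the block $(m_+,m_-)=(u-1,u'-1)$ is
spanned by
\[
|1\rangle=|u,1,u'-1,0\rangle,\qquad|2\rangle=|u-1,0,u',1\rangle ,
\]
with occupations in the order $(n_{++},n_{+-},n_{-+},n_{--})$. Here $W_{11}-W_{22}=(u'-u)/4$ and
$W_{12}=\frac c2\sqrt{uu'}$. The level splitting is $\frac14\sqrt{\Theta(u)}$, where
\begin{equation}
\Theta(u)=N^2+(16c^2-4)\,u(N-u)=\Theta(N-u).
\end{equation}
The amplitudes of $\Psi$ on the two states have the ratio $\varrho\sqrt{u'/u}$, where
$\varrho=\sin\theta_+/\sin\theta_-<1$. The projection of $\Psi$ is an eigenvector of $W$ itself only if
\[
\frac{u'-u}4+\frac c2\Big(\frac u\varrho-\varrho u'\Big)=0 .
\]
This cannot hold both for $(u,u')$ and for $(u',u)$, since the sum of the two conditions is
$\frac c2N(\varrho^{-1}-\varrho)=0$. In at least one of these blocks both levels are populated, and their
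phases must agree at $\tau=4\pi l$. Hence $l\sqrt{\Theta(u)}$ is an integer for $1\le u\le N-1$. Also
$\Theta(0)=\Theta(N)=N^2$.

\emph{The arithmetic step.} It follows that $c^2$ is rational. After multiplication by the square of an
integer, $\Theta$ has integer coefficients and takes square values at $0,1,\dots,N$. We use Theorem~1 of
Ref.~\cite{GJX}:

\begin{quote}
Let a polynomial of degree two with integer coefficients take square values at $n$ consecutive integers,
with equal values at the first and the last. If $n=7$ or $n\ge9$, it is the square of a linear polynomial.
\end{quote}

For $N=6$ or $N\ge8$, either $\Theta$ has degree less than two, or it has a double root, which by symmetry
lies at $N/2$. Since $\Theta(N/2)=4c^2N^2\ne0$, only the first case remains. Thus $c^2=1/4$, as claimed.

\section{Details of the damping law}
\label{app:damp}

\subsection{The classical trajectory}

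At the initial values of $\mathbf I$ we have $G=(d^2+2c\Pi)/32$, and
\begin{align*}
64\,Q(d)&=4c^2\big[(1+d)^2-\cos^2\theta_+\big]\big[(1-d)^2-\cos^2\theta_-\big]-(d^2+2c\Pi)^2=d\,q(d),\\
q(d)&=(4c^2-1)d^3+4c\,[c(\Sigma-4)-\Pi]\,d+8c^2(\sin^2\theta_--\sin^2\theta_+).
\end{align*}
Since $c\ne0$, we have $q(0)>0$. Also
$q(1)=-4c^2(4-\cos^2\theta_+)\cos^2\theta_--(1+2c\Pi)^2<0$, because $\cos\theta_-=0$ implies $K>J$ and so
$c>0$. The polynomial $q$ is convex or concave on $[0,1]$. It therefore has exactly one root $d_1$ there,
and that root is simple. On the connected component $\mathcal T\subset\mathbb{CP}^3$ of the level set of
$\mathbf I$ through $\varphi$, we have $0\le d\le d_1$.

The three flows generated by $\mathbf I$ are independent on $\mathcal T$. Two amplitudes with the same $s$
cannot both vanish, since $|d|<1$. Two with different $s$ cannot both vanish, since $|\mu_+|+|\mu_-|<1$. At
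least three amplitudes are thus nonzero, and the phase rotations generated by $\mu_\pm$ are independent.
If the flow of $h$ were a combination of these rotations at one point, $d$ would be constant along the
trajectory through that point. As $\ddot d=Q'(d)/2$, this would require a double root of $Q$.

By the Liouville--Arnold theorem~\cite{Arnold}, a neighborhood of $\mathcal T$ is foliated by invariant tori
labeled by $\mathbf I$. Modulo the phase rotations each torus is a circle, traversed in a time
$T=2\pi/\Omega$. This is the period of $d$, because $d$ and $\dot d$ determine all $p_\alpha$ and $Z$. Thus
\begin{equation}
z_\alpha(r+T)=e^{i\nu_\alpha T}z_\alpha(r).
\label{eq:floquet}
\end{equation}
This relation defines $\nu_\alpha$ also when $z_\alpha$ passes through zero. By the implicit function theorem,
$T$ and $\nu_\alpha$ are analytic in $\mathbf I$ and $c$. They also depend analytically on small polynomial
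perturbations of $h$ that conserve $\mu_\pm$.

\subsection{Normal form and initial fluctuations}

For a polynomial $f(z,\bar z)$ invariant under the overall phase, let $\hat f$ be the normally ordered
operator obtained from $z\to a/\sqrt N$. All polynomials below have bounded degree and bounded coefficients,
which may depend on $N$ and $U$. Then $\|\hat f\|=O(1)$. By Wick's theorem, $iN[\hat f_1,\hat f_2]$ is again
an operator of this kind.

Put $g=UN$ and fix an integer $L$ with $g^LN^{3/2}\to0$. In regime (i) we take $L=1$. Conjugate $H$
successively by $\exp(iNg^l\hat\chi_l)$ for $l=1,\dots,L$. As in Appendix~\ref{app:res}, $\chi_l$ is chosen
to cancel the finitely many monomials of order $g^l$ that do not commute with $H_0$. Taylor's formula gives a
unitary $\mathcal U$ with
\[
\mathcal UH\mathcal U^\dag=H_0+{\rm const}+gN\hat h_g+O(Ng^{L+1}),\qquad h_g=h+O(g).
\]
The operator $\hat h_g$ commutes with $m_\pm$. For $L=1$ this holds because $h_g=h$. In regime (ii) it holds
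because a monomial that conserves $E_+m_++E_-m_-$ conserves both terms. For $t=O(\sqrt N/g)$, the remainder
changes the propagator by $O(g^LN^{3/2})=o(1)$.

Likewise $\mathcal U^\dag\hat f\,\mathcal U=\hat f'+O(g^{L+1})$ with $f'=f+O(g)$. Up to $o(1)$, the coherence
$\rho_{\sigma\sigma'}$ is therefore the prefactor in Eq.~\eqref{eq:law} times the expectation of $\hat f$,
with $f=\bar z_\alpha z_\beta$, in the state
\[
\Psi_r=e^{-irN\hat h_g}\,\mathcal U\Psi,\qquad r=UNt=O(\sqrt N).
\]

To find the initial fluctuations, split each $a_\alpha$ into parts along and orthogonal to $\varphi$. Label
states by their bosons orthogonal to $\varphi$. On states with a bounded number of these, a real polynomial
$f$ obeys
\[
\sqrt N\,[\hat f-f(\varphi)]=a^\dag(\xi_f)+a(\xi_f)+O(N^{-1/2}),\qquad
\xi_f=(1-|\varphi\rangle\langle\varphi|)\,\partial_{\bar z}f(\varphi).
\]
The left side changes that number by a bounded amount. All its moments in $\Psi$ thus converge to those of a
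centered Gaussian with variance $\|\xi_f\|^2$.

Apply this to the polynomials $f'$ that belong to linear combinations of $\tilde{\mathbf I}=(h_g,\mu_+,\mu_-)$.
The error $O(g^{L+1})=o(N^{-3/2})$ is negligible. We obtain numbers
$\bar{\mathbf I}=\mathbf I(\varphi)+O(g)$ such that the commuting, conserved operators
$X_i=\hat{\tilde I}_i-\bar I_i$ satisfy
\begin{equation}
\|X_iX_j\Psi_0\|=O(1/N),\qquad
\langle\Psi_0|e^{i\sqrt N\,\mathbf y\cdot\mathbf X}|\Psi_0\rangle\to e^{-\mathbf y\cdot M\mathbf y/2},
\label{eq:clt}
\end{equation}
uniformly for bounded $\mathbf y$. Here $M_{ij}=\langle\xi_{I_i},\xi_{I_j}\rangle$, which evaluates to
Eq.~\eqref{eq:M}. It is positive definite because the three flows are independent at $\varphi$.

\subsection{Evolution of the sidebands}

For a smooth function on $\mathbb{CP}^3$, let
$\Op(F)=\binom{N+3}{3}\int F(z)\,|z^{\otimes N}\rangle\langle z^{\otimes N}|\,{\rm d}z$, with the invariant
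probability measure. This Berezin--Toeplitz map is positive and satisfies~\cite{BMS,Charles}
\begin{equation}
\begin{gathered}
\|\Op(F)\|\le\sup|F|,\qquad \Op(F)\Op(F')=\Op(FF')+O(1/N),\\
iN[\Op(F'),\Op(F)]=\Op(\dot F)+O(1/N).
\end{gathered}
\label{eq:BT}
\end{equation}
The dot is the derivative along the flow of $F'$. The errors are controlled by the $C^3$ norms of $F$ and
$F'$~\cite{Charles}. Antinormal ordering shows that $\hat f=\Op(f+f_1/N)$ for a bounded polynomial $f_1$, so
the last two rules also apply to $\hat f$.

From now on the classical flow is that of $h_g$, and tildes mark its period and frequencies. On the foliated
neighborhood choose a smooth cutoff $0\le\kappa\le1$ that depends only on $\tilde{\mathbf I}$, is supported in
a small ball, and equals one near $\mathbf I(\varphi)$. Extend it by zero. For $f=\bar z_\alpha z_\beta$ define
\[
F_k(z)=\frac{\kappa(z)}{\tilde T}\int_0^{\tilde T}f(z(r))\,e^{-i\tilde\omega_kr}\,{\rm d}r .
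\]
The integrand is periodic by Eq.~\eqref{eq:floquet}. Hence $\dot F_k=i\tilde\omega_k(\tilde{\mathbf I})F_k$ and
$\sum_kF_k=\kappa f$. Also $\sup|F_k|=O(k^{-2})$ uniformly in $N$, and $F_k(\varphi)\to f_k$.

The weight $|\langle z,\varphi\rangle|^{2N}$ concentrates at $\varphi$, and conjugation by $\mathcal U$ changes
$\Op(F)$ by $O(g)$. With Eq.~\eqref{eq:BT} this gives
\begin{equation}
\big\|[\Op(F)-F(\varphi)]\Psi_0\big\|\to0 .
\label{eq:conc}
\end{equation}
Since $\dot\kappa=0$, the expectation of $\Op(1-\kappa)$ in $\Psi_r$ is $o(1)+O(r/N)$. By positivity we may
then replace $f$ by $\kappa f$. The uniform decay of $F_k$ lets us treat each $k$ separately.

Expand $\tilde\omega_k$ to first order about $\bar{\mathbf I}$, with quadratic remainder, and put
$\ell=\tilde\omega_k(\bar{\mathbf I})+\nabla\tilde\omega_k(\bar{\mathbf I})\cdot\mathbf X$.
Equation~\eqref{eq:BT} gives
\[
iN[\hat h_g,\Op(F_k)]=i\Op(F_k)\,\ell+\sum_{ij}\Op(F_{k,ij})X_iX_j+O(1/N),
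\]
with uniformly smooth functions $F_{k,ij}$. The operators $\ell$, $X_i$ and $\hat h_g$ commute exactly. By the
first part of Eq.~\eqref{eq:clt},
\[
\frac{\rm d}{{\rm d}r'}\langle\Psi_{r'}|\Op(F_k)\,e^{i\ell(r-r')}|\Psi_{r'}\rangle=O(1/N),
\]
uniformly in $r$ and $r'$. Integrating from $0$ to $r=O(\sqrt N)$, and using Eqs.~\eqref{eq:conc}
and~\eqref{eq:clt}, we obtain
\[
\langle\Psi_r|\Op(F_k)|\Psi_r\rangle=f_k\,e^{i\tilde\omega_k(\bar{\mathbf I})r-v_kr^2/(2N)}+o(1).
\]
Summing over $k$ proves Eq.~\eqref{eq:law}.

\subsection{Positivity of the rates}

Since $M$ is positive definite, $\min_kv_k>0$ whenever
\begin{equation}
\nabla(\nu_\beta-\nu_\alpha)\times\nabla\Omega\ne0 .
\label{eq:twist}
\end{equation}
This vector is unchanged when multiples of $\Omega$ are added to the $\nu_\alpha$. It is real analytic in
$(K/J,\Phi)$ on each of the two connected regions $K<J$ and $K>J$.

The magic curve meets both regions. On it, arrange $z$ in a matrix $\mathbf z$ as in Eq.~\eqref{eq:matrix}, and
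let $\mathbf A$ and $\mathbf B$ now denote the classical spins per particle. Then
$h=\frac14(|\mathbf A|^2-A_z^2-B_z^2)-\frac1{16}$. The three terms generate commuting flows, so up to an overall
phase
\[
\mathbf z(r)=e^{irA_z\sigma_z/4}\,e^{-ir\mathbf A(0)\cdot\boldsymbol\sigma/4}\,\mathbf z(0)\,e^{irB_z\sigma_z/4},
\]
where $\boldsymbol\sigma$ are the Pauli matrices. The nonconstant function $d(r)$ contains only the frequencies
$0$ and $\pm|\mathbf A|/2$. Hence $\Omega=|\mathbf A|/2>0$. Modulo $\Omega$, the difference
$\nu_\beta-\nu_\alpha$ is $\pm A_z/2$ or $\pm B_z/2$. The quantities $(|\mathbf A|,A_z,B_z)$ are local
coordinates for $\mathbf I$, so Eq.~\eqref{eq:twist} holds on the whole magic curve. By analyticity it can fail
only on a set of measure zero.

\end{document}
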